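\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bbq{{\mathbb Q}}
\newcommand\bbr{{\mathbb R}}
\newcommand\bbk{{\mathbb K}}
\newcommand\mc{{\mathcal C}}
\newcommand\md{{\mathcal D}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\mood{\operatorname{mod}}

\begin{document}

\title{Hall algebras for balanced triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the isomorphism classes of objects of a Hom-finite triangulated category over a finite field span a Hall algebra, with no Cartan elements adjoined. We give a sufficient condition on ranks of connecting morphisms. For categories with Serre duality, apart from certain ones of finite type, the condition is also necessary, whatever non-zero structure constants are assigned to the triangles. In particular, the $t$-periodic derived category of an acyclic quiver with an arrow has such an algebra if and only if $t$ is odd. This extends the theorem of Xu and Chen and shows that its parity hypothesis cannot be removed.
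\end{abstract}

\maketitle

\section{Introduction}

The Hall algebra of a finitary abelian category has a basis indexed by the isomorphism classes of objects. The coefficient of $[L]$ in $[X]*[Y]$ counts exact sequences $0\to X\to L\to Y\to 0$. Ringel \cite{Ri} obtained the positive part of a quantum group in this way, and this raised the problem of replacing exact sequences by triangles. The naive count of triangles is not associative \cite{Ka}, although for $2$-periodic categories it leads to the Lie algebras of Peng and Xiao \cite{PX}.

To\"en \cite{To} and Xiao and Xu \cite{XX} corrected the count for left homologically finite categories, that is, when $\Hom(X[i],Y)=0$ for $i\gg0$. Xu and Chen \cite{XC} treated the case $[t]\cong1$ with $t>1$ odd. Their structure constants are
\begin{equation}\label{xc}
\frac{|(X,L)_Y|}{|\Aut X|}\Big(\frac{\{X,L\}}{\{X,X\}}\Big)^{\frac12},
\qquad \{X,L\}=\prod_{i=1}^t|\Hom(X[i],L)|^{(-1)^i},
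\end{equation}
where $(X,L)_Y$ is the set of morphisms $X\to L$ with cone $Y$.

Later work went in two directions. Keeping the isomorphism classes as a basis, Chen, Lu and Ruan \cite{CLR} treated root categories of hereditary categories with skew-symmetric Euler form. Gorsky and Haiden \cite{GH} did the same for odd Calabi--Yau dg categories. Bridgeland \cite{Br}, Zhang \cite{Zh} and others instead adjoined Cartan elements. Recently Chen, Ding and Xu \cite{CDX} completed this second approach: every Hom-finite triangulated category over a finite field has a Hall algebra which is a free module over a quantum torus, with the isomorphism classes as a basis. There remains the question of when the torus can be avoided, as it is in \cite{To,XC}. For even periodic categories this is noted in \cite[Remark 3.2]{ZZZ}; see also the introduction of \cite{FZ}.

We address this question without prescribing any formula. Let $\mc$ be an essentially small, Hom-finite, Krull--Schmidt triangulated category over $k=\mathbb F_q$. A \emph{Hall product} for $\mc$ over a field $\bbk$ is an associative multiplication
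$$u_X*u_Y=\sum_{[L]}F_{XY}^L\,u_L$$
on the $\bbk$-space with basis the isomorphism classes of objects, such that $F_{XY}^L\ne0$ if and only if there is a triangle
\begin{equation}\label{tri}
X\longrightarrow L\longrightarrow Y\xrightarrow{\ \delta\ }X[1].
\end{equation}
For such a triangle and an object $T$, let $p_\delta(T)$ be the rank of $\Hom(T,\delta)$, and $m_\delta(T)$ the rank of $\Hom(\delta,T[1])$. We call $\mc$ \emph{balanced} if the function $m_\delta-p_\delta$ depends only on the isomorphism classes of $X$, $L$ and $Y$.

If $\mc$ has a Serre functor, each indecomposable $V$ has an Auslander--Reiten triangle $\tau V\to E_V\to V\to\tau V[1]$. We call $V$ \emph{degenerate} if $\tau V\not\cong V$ but $\tau E_V\cong E_V$.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\mc$ is balanced, it has a Hall product over $\bbr$ with positive structure constants, given by \eqref{product} below.
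\item Suppose that $\mc$ is connected and has a Serre functor. If $\mc$ has only finitely many indecomposables, suppose also that none is degenerate. If $\mc$ has a Hall product over some field, then $\mc$ is balanced.
\end{enumerate}
\end{theorem}

Part (1) applies whenever $K_0(\mc)$ is torsion, and to all odd Calabi--Yau categories, enhanced or not. It recovers the algebras of \cite{To,XX,XC}. It rests on identities from \cite{CDX}, which we reprove, and is a reduction of the kind used there to recover derived Hall algebras. Part (2) is the main result. In Section 4 we apply it to obtain the following.

\begin{Cor}\label{examples}
Let $Q$ be a finite connected acyclic quiver with at least one arrow, and let $C$ be a smooth projective geometrically connected curve over $k$.
\begin{enumerate}
\item $\md^b(kQ)/[t]$ has a Hall product if and only if $t$ is odd.
\item $\md^b(\operatorname{coh}C)/[t]$ has a Hall product if and only if $t$ is odd or $C$ has genus one.
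\item The cluster category of $Q$ has a Hall product if and only if the exchange matrix of $Q$ has non-zero determinant.
\item A category with a Serre functor and finitely many indecomposables, none degenerate, has a Hall product if and only if its Grothendieck group is finite.
\end{enumerate}
\end{Cor}

Thus no choice of non-zero Hall numbers makes the root category of $Q$ into an associative algebra. The hypothesis on degenerate objects cannot simply be dropped (Remark \ref{wick}). We do not know whether the Serre functor is needed in Theorem \ref{main}(2). Without it, we prove necessity for products which are associative octahedron by octahedron (Proposition \ref{oct}).

\section{Hall algebras arising from balanced triangulated categories}

Morphisms are composed from right to left. Let $K^\oplus$ be the split Grothendieck group of $\mc$. We identify objects with their classes in $K^\oplus$, and extend $\hom(X,Y)=\dim_k\Hom(X,Y)$ bilinearly. The \emph{defect} of the triangle \eqref{tri} is
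$$\partial\delta=X+Y-L\in K^\oplus .$$

By Freyd \cite{Fr}, the category $\mood\mc$ of finitely presented contravariant functors is abelian. Its projective objects and its injective objects are the functors $h_X=\Hom(-,X)$. Every object is the image $F_\delta$ of some $h_\delta$. Put $G=K_0(\mood\mc)$, and let $[\delta]\in G$ be the class of $F_\delta$. We have
$$p_\delta(T)=\dim F_\delta(T),\qquad m_\delta(T)=\dim\Hom(F_\delta,h_{T[1]}).$$
Hence $p_a(x)$ and $m_a(x)$ are defined and biadditive for $a\in G$ and $x\in K^\oplus$. Put $\kappa_a=m_a-p_a$.

The next two statements are contained in \cite[Sections 2 and 5]{CDX}. The map $\partial$ is a case of the error term for the index studied by Palu \cite{Pa} and J{\o}rgensen \cite{Jo}.

\begin{Prop}\label{basic}
\begin{enumerate}
\item The rule $[\delta]\mapsto\partial\delta$ defines a homomorphism $\partial:G\to K^\oplus$, with cokernel $K_0(\mc)$.
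\item $\hom(T,\partial a)=p_a(T)+p_a(T[1])$ and $\hom(\partial a,T)=m_a(T)+m_a(T[-1])$.
\item $p_b(\partial a)=m_a(\partial b)$ for all $a,b\in G$. We denote this number by $\langle a,b\rangle$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Using a projective cover and an injective envelope of $F_\delta$, we see that $\delta$ is the direct sum of a zero morphism and a morphism determined by $F_\delta$. So $\partial\delta$ depends only on $F_\delta$.

Let $F'\subseteq F\subseteq h_B$, with $F'=F_{\delta_1}$ and $F=F_{\delta_2}$ for morphisms $\delta_i:Y_i\to B$. Put $\delta=(\delta_1,\delta_2):Y_1\oplus Y_2\to B$, and let $g:B\to\operatorname{Cone}(\delta_1)$ be the canonical morphism. Then $F=F_\delta$ and $F/F'\cong F_{g\delta_2}$. The octahedral axiom gives $\operatorname{Cone}(g\delta_2)\cong\operatorname{Cone}(\delta)$, whence $\partial\delta=\partial\delta_1+\partial(g\delta_2)$. The cokernel is $K_0(\mc)$ by definition.

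(2) This follows from the long exact sequences of \eqref{tri}.

(3) Let $a$ and $b$ be the classes of $F=F_\delta$ and $F'$. The exact sequence
$$0\to F[-1]\to h_X\to h_L\to h_Y\to F\to0$$
shows that the complex $F'(Y)\to F'(L)\to F'(X)\to\Hom(F[-1],F')$ has cohomology $\Ext^i(F,F')$ for $0\le i\le3$. Therefore
$$p_b(\partial a)=\dim\Hom(F[-1],F')+\sum_{i=0}^3(-1)^i\dim\Ext^i(F,F').$$
The dual computation, with an injective resolution of $F'$, gives the same formula for $m_a(\partial b)$ with $\Hom(F,F'[1])$ in place of $\Hom(F[-1],F')$. These two spaces are isomorphic.
\end{proof}

Given triangles $X\xrightarrow{f}L\xrightarrow{g}Y\xrightarrow{\alpha}X[1]$ and $Y\xrightarrow{i}M\xrightarrow{j}Z\xrightarrow{\beta}Y[1]$, put
$$\mathcal L=\{\eta:Z\to L[1]\mid g[1]\eta=\beta\},\qquad \mathcal R=\{\theta:M\to X[1]\mid\theta i=\alpha\}.$$

\begin{lemma}\label{count}
For every $s\in G$ we have
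$$q^{p_\alpha(Z)}\,|\{\eta\in\mathcal L\mid[\alpha]+[\eta]=s\}|=q^{m_\beta(X)}\,|\{\theta\in\mathcal R\mid[\beta]+[\theta]=s\}|.$$
\end{lemma}

\begin{proof}
Each of $\mathcal L$ and $\mathcal R$ is non-empty exactly when $\alpha[1]\beta=0$. Assume this and choose $\theta_0\in\mathcal R$. Completing $(1_Y,\theta_0)$ to a morphism of triangles gives $\eta_0\in\mathcal L$ with $\eta_0j=f[1]\theta_0$.

For $\xi\in\Hom(Z,X[1])$ put $\eta=\eta_0+f[1]\xi$ and $\theta=\theta_0+\xi j$. The maps $\xi\mapsto\eta$ and $\xi\mapsto\theta$ are onto $\mathcal L$ and $\mathcal R$, with fibres of sizes $q^{p_\alpha(Z)}$ and $q^{m_\beta(X)}$. With $\zeta=\eta j=f[1]\theta$, there are exact sequences
$$0\to F_\alpha\to F_\theta\to F_\zeta\to0,\qquad 0\to F_\zeta\to F_\eta\to F_\beta\to0.$$
So $[\alpha]+[\eta]=[\beta]+[\theta]$, and both sides of the identity count the same morphisms $\xi$.
\end{proof}

Put $N=\operatorname{Ker}\partial$. Every element of $G$ has the form $[\delta]-[\delta']$. If $\partial\delta=\partial\delta'$, then after adding split triangles the two triangles have the same three terms. Hence
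\begin{equation}\label{bal}
\mc\text{ is balanced}\iff\kappa_a=0\text{ for all }a\in N.
\end{equation}
For $a\in N$, Proposition \ref{basic}(3) shows that $p_a$ and $m_a$ vanish on $\partial G$. They are therefore linear forms on $K_0(\mc)$.

If $\mc$ has a Serre functor $\tau[1]$, then $\Hom(\delta,T[1])$ is dual to $\Hom(\tau^{-1}T,\delta)$. Thus
\begin{equation}\label{serre}
m_a(T)=p_a(\tau^{-1}T)\qquad(a\in G).
\end{equation}
These observations give the following.

\begin{Cor}\label{suff}
The category $\mc$ is balanced if $K_0(\mc)\otimes\bbq=0$. It is also balanced if it has a Serre functor and $\tau$ acts trivially on $K_0(\mc)\otimes\bbq$.
\end{Cor}

The first condition holds if each object is isomorphic to one of its odd shifts. The second holds in odd Calabi--Yau categories.

Suppose that $\mc$ is balanced. Then there is a skew-symmetric form $\Lambda$ on $K^\oplus\otimes\bbq$ with
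\begin{equation}\label{compat}
\Lambda(\partial a,x)=\kappa_a(x)\qquad(a\in G,\ x\in K^\oplus).
\end{equation}
Indeed, put $R=\partial G\otimes\bbq$. By \eqref{bal}, the rule $\bar\kappa(\partial a,x)=\kappa_a(x)$ defines a pairing on $R\times(K^\oplus\otimes\bbq)$. It is skew-symmetric on $R\times R$, because
\begin{equation}\label{skew}
\kappa_a(\partial b)=\langle a,b\rangle-\langle b,a\rangle .
\end{equation}
For a projection $e$ onto $R$, take $\Lambda(x,y)=\bar\kappa(ex,y)-\bar\kappa(ey,x)-\bar\kappa(ex,ey)$. Any two solutions of \eqref{compat} differ by a skew-symmetric form on $K_0(\mc)\otimes\bbq$.

Put $v=\sqrt q$ and $\rho_a=p_a+m_a$, and write $L_\delta$ for the middle term of \eqref{tri}.

\begin{theorem}\label{exist}
Let $\mc$ be balanced and let $\Lambda$ satisfy \eqref{compat}. Then
\begin{equation}\label{product}
u_X*u_Y=\sum_{\delta:Y\to X[1]}v^{\Lambda(X,Y)-\rho_\delta(X\oplus Y)+\langle\delta,\delta\rangle}\,u_{L_\delta}
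\end{equation}
is a Hall product over $\bbr$ with unit $u_0$.
\end{theorem}

\begin{proof}
Only associativity needs proof. Write $\epsilon(X,Y,[\delta])$ for the exponent in \eqref{product}. For objects $X,Y,Z$ and $s\in G$ put
$$\Phi(s)=\Lambda(X,Y)+\Lambda(X,Z)+\Lambda(Y,Z)-\rho_s(X+Y+Z)+\langle s,s\rangle.$$
We have $\rho_b(\partial a)=\langle a,b\rangle+\langle b,a\rangle$. Together with \eqref{compat}, this gives for all $a,b\in G$
\begin{align*}
\epsilon(X,Y,a)+\epsilon(X+Y-\partial a,Z,b)&=\Phi(a+b)+\rho_a(Z)-\kappa_a(Z)\\&=\Phi(a+b)+2p_a(Z),\\
\epsilon(Y,Z,a)+\epsilon(X,Y+Z-\partial a,b)&=\Phi(a+b)+\rho_a(X)+\kappa_a(X)\\&=\Phi(a+b)+2m_a(X).
\end{align*}
Sort the terms of $(u_X*u_Y)*u_Z$ and of $u_X*(u_Y*u_Z)$ according to the triple $(\alpha,\beta,s)$ of Lemma \ref{count}. The two contributions of a triple are $v^{\Phi(s)}u_{X+Y+Z-\partial s}$ multiplied by the two sides of that lemma. Hence they are equal.
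\end{proof}

\begin{remark}\label{old}
Suppose that a bilinear form $c$ satisfies $c(x,\partial a)=-p_a(x)$ and $c(\partial a,x)=-m_a(x)$. Then $\mc$ is balanced, and we may take $\Lambda(x,y)=c(y,x)-c(x,y)$. In the basis $u'_X=v^{-c(X,X)}u_X$, formula \eqref{product} becomes
$$u'_X*u'_Y=q^{c(Y,X)}\sum_\delta u'_{L_\delta}.$$
By Proposition \ref{basic}(2), the following are such forms, in the left homologically finite case and in the case of odd period $t$ respectively:
$$c(X,Y)=-\sum_{i\ge0}(-1)^i\hom(X[i],Y),\qquad c(X,Y)=-\frac12\sum_{i=0}^{t-1}(-1)^i\hom(X[i],Y).$$
The first gives the derived Hall algebra in its dual basis. For the second, apply \cite[Corollary 2.3]{XC} to the triangle $L\to Y\to X[1]\to L[1]$. It shows that \eqref{xc} are the structure constants in the basis $u'_X/(|\Aut X|\{X,X\}^{1/2})$.
\end{remark}

Let $w$ be a function from isomorphism classes of morphisms to the units of a field of characteristic zero. Call $w$ \emph{octahedral} if, in the notation of Lemma \ref{count},
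$$w(\alpha)w(\eta)\,q^{-p_\alpha(Z)}=w(\beta)w(\theta)\,q^{-m_\beta(X)}$$
whenever $\eta\in\mathcal L$, $\theta\in\mathcal R$ and $\eta j=f[1]\theta$. This says that the product $\sum_\delta w(\delta)u_{L_\delta}$ is associative term by term.

\begin{Prop}\label{oct}
An octahedral function exists if and only if $\mc$ is balanced.
\end{Prop}

\begin{proof}
The weights in \eqref{product} are octahedral by the proof of Theorem \ref{exist}.

Conversely, let $w$ be octahedral, and let $w_0(X,Y)$ be its value on the zero morphism $Y\to X[1]$. The condition for zero morphisms says that $w_0$ is a $2$-cocycle. So $\omega(X,Y)=w_0(X,Y)/w_0(Y,X)$ is bimultiplicative. Given \eqref{tri} and an object $T$, extend $\delta$ by zero to $\delta_1:Y\to(X\oplus T)[1]$ and $\delta_2:Y\oplus T\to X[1]$. The triples $(T,X,Y)$, $(X,T,Y)$ and $(X,Y,T)$ give
\begin{gather*}
w_0(T,X)w(\delta_1)=w(\delta)w_0(T,L)q^{-m_\delta(T)},\qquad
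w_0(X,T)w(\delta_1)=w_0(T,Y)w(\delta_2),\\
w(\delta)w_0(L,T)q^{-p_\delta(T)}=w_0(Y,T)w(\delta_2).
\end{gather*}
Eliminating $w(\delta_1)$ and $w(\delta_2)$ yields $\omega(\partial\delta,T)=q^{\kappa_\delta(T)}$. So $\kappa_\delta$ depends only on $\partial\delta$.
\end{proof}

\section{The obstruction for categories with Serre duality}

In this section $\mc$ has a Serre functor, and hence Auslander--Reiten triangles \cite{RV}. For an arbitrary Hall product the associativity equations cannot be separated into octahedra. We extract the information needed from the first two terms below the split one.

\subsection{Auslander--Reiten triangles}
We identify isomorphic objects. For $V$ indecomposable, write $V\mid X$ if $V$ is a summand of $X$, and write $x_V$ for the coefficient of $V$ in $x\in K^\oplus$. Let $d_V=\dim_k\End V/\operatorname{rad}\End V$.

The connecting morphism of the Auslander--Reiten triangle ending at $V$ has as image the simple functor $S_V$. Put $\gamma_V=\partial S_V=V+\tau V-E_V$. By \eqref{serre},
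$$p_{S_V}(x)=d_Vx_V,\qquad m_{S_V}(x)=d_Vx_{\tau V}.$$
In particular, for a triangle \eqref{tri},
\begin{equation}\label{ends}
F_\delta\cong S_V\ \Longrightarrow\ \tau V\mid X\text{ and }V\mid Y.
\end{equation}
Proposition \ref{basic}(3), applied to simple functors, gives the usual symmetry
\begin{equation}\label{mesh}
d_V(E_W)_{\tau V}=d_W(E_V)_W,\qquad d_V(E_W)_V=d_W(E_V)_{\tau W}.
\end{equation}

Let $P\subseteq K^\oplus$ be the monoid of defects of triangles. By Proposition \ref{basic}(2), the forms $\hom(T,-)$ and $\hom(-,T)$ are non-negative on $P$, and $\hom(V,\gamma_V)>0$. For $\gamma=\partial F$ with $F\in\mood\mc$, the same proposition gives
$$|\gamma|:=\frac12\sum_T\frac{\hom(T,\gamma)}{d_T}=\sum_T\frac{\dim F(T)}{d_T}\in\mathbb N\cup\{\infty\},$$
where $T$ runs over the indecomposables. This function is additive on $P$. It equals $0$ only if $F=0$, and $1$ only if $F$ is simple.

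Call an indecomposable $V$ \emph{good} if $\tau E_V\ne E_V$. Since $\tau E_V=E_{\tau V}$, each indecomposable is exactly one of the following: fixed by $\tau$, degenerate, or good. Goodness is preserved by $\tau^{\pm1}$ and $[\pm1]$. A \emph{descent} of $V$ is an indecomposable $W$ with $(E_V)_W>(E_V)_{\tau W}$.

\begin{lemma}\label{good}
Let $V$ be good.
\begin{enumerate}
\item Neither $V$ nor $\tau V$ is a summand of $E_V$.
\item We have $\gamma_{\tau V}\ne\gamma_V$. Given $X$ and $Y$, a triangle \eqref{tri} of defect $\gamma_V$ exists if and only if $\tau V\mid X$ and $V\mid Y$.
\item $V$ has a descent. Every descent $W$ is good, is different from $V$ and $\tau V$, and satisfies $(E_W)_{\tau V}>(E_W)_V$.
\item If $V$ and $\tau V$ have different classes in $K_0(\mc)\otimes\bbq$, then $V$ has a descent $W$ with $\tau W\ne V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{mesh}, $(E_V)_V=(E_V)_{\tau V}$. If this number were positive, $\gamma_V$ would have no positive coefficient, contrary to $\hom(V,\gamma_V)>0$.

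(2) Suppose $\partial F=\gamma_V$. Then $F$ is simple, say $F=S_{V'}$. By (1), the positive part of $\gamma_V$ is $V+\tau V$. So $\{V',\tau V'\}=\{V,\tau V\}$ and $E_{V'}=E_V$. As $E_{\tau V}\ne E_V$, we get $V'=V$. This proves $\gamma_{\tau V}\neq\gamma_V$, and \eqref{ends} gives the necessity of the stated condition. For sufficiency, add a split triangle to the Auslander--Reiten triangle.

(3) The numbers $(E_V)_W-(E_V)_{\tau W}$ have sum zero and are not all zero, so a descent exists. A descent is a summand of $E_V$. The remaining claims follow from (1) and \eqref{mesh}.

(4) Suppose that $\tau^{-1}V$ is the only descent. Write $E_V=E'\oplus E''$, where $E'$ collects the summands in the $\tau$-orbit of $V$. The summation argument of (3) gives $\tau E''=E''$. Since $\tau^{-1}V\mid E_V$, formula \eqref{mesh} gives $\tau V\mid E_{\tau^{-1}V}$, that is, $\tau^2V\mid E_V$.

If the orbit of $V$ were infinite, no $\tau^iV$ with $i\ge2$ would be a descent. All of them would then be summands of $E_V$, which is absurd. So the orbit has finite size $n$. Let $O$ be its sum, and let $r$ be the number of indecomposable summands of $E'$. Then
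$$\sum_{i=0}^{n-1}\gamma_{\tau^iV}=(2-r)O-nE''.$$
The form $\hom(V,-)$ is positive on the left side, so $r\le1$. Therefore $E'=\tau^{-1}V=\tau^2V$, and $\gamma_V-\gamma_{\tau V}=2(V-\tau^{-1}V)$. This element vanishes in $K_0(\mc)$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{degen}
Let $V$ be degenerate. If $E_V=0$, the sums of shifts of $V$ form a direct factor of $\mc$. If $E_V\ne0$, every indecomposable summand of $E_V$ is fixed by $\tau$, and $V$ lies in a direct factor of $\mc$ with finitely many indecomposables.
\end{lemma}

\begin{proof}
If $E_V=0$, every non-zero morphism between $V$ and an indecomposable, in either direction, is invertible. This gives the first claim.

Now let $W\mid E_V$. Since $\tau E_V=E_V$, the whole $\tau$-orbit of $W$ occurs in $E_V$. By \eqref{mesh}, the whole orbit of $V$ occurs in $E_W$. So the orbits of $V$ and $W$ have finite sizes $n\ge2$ and $n'$. Let $O$ be the sum of the orbit of $V$, and put $\ell=\hom(O,-)$. This function is $\tau$-invariant and satisfies $\ell(E_X)\le2\ell(X)$ for all indecomposable $X$, strictly for $X=V$. Thus
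$$n'\ell(W)<2\ell(V),\qquad n\,\ell(V)\le2\ell(W).$$
Hence $nn'<4$, and so $n'=1$.

Call the orbits of $X$ and $Y$ adjacent if some $\tau^iY$ is a summand of $E_X$. This relation is symmetric by \eqref{mesh}. Each orbit has finitely many neighbours, and a neighbour of a finite orbit is finite. Let $V=X_0,X_1,X_2,\dots$ represent a path of distinct orbits. We have
$$\ell(X_1)<2\ell(V),\qquad 2\ell(V)+\ell(X_2)\le2\ell(X_1),$$
and $\ell(X_{i-1})+\ell(X_{i+1})\le2\ell(X_i)$ for $i\ge2$. So $2\ell(V)>\ell(X_1)>\ell(X_2)>\cdots\geq0$. Such paths have bounded length, and the Auslander--Reiten component $\mathcal K$ of $V$ is finite.

We finish with Auslander's standard argument. Let $X\in\mathcal K$, and let $T\notin\mathcal K$ be indecomposable. A morphism $T\to X$ factors through arbitrarily long chains of right almost split morphisms in $\operatorname{add}\mathcal K$. It is zero, because the radical of $\operatorname{add}\mathcal K$ is nilpotent. Dually $\Hom(X,T)=0$. Since $\Hom(X,\tau X[1])\neq0$, the set $\mathcal K$ is stable under the shift. Hence $\operatorname{add}\mathcal K$ is a direct factor.
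\end{proof}

\subsection{Commutation factors of a Hall product}
Fix a Hall product over a field $\bbk$, and write it as juxtaposition. A product or commutator of multiples of $u_{X_1},\dots,u_{X_n}$ is a combination of the elements $u_{X_1+\dots+X_n-\gamma}$ with $\gamma\in P$. We call the term indexed by $\gamma$ its \emph{$\gamma$-part}, and denote it by $(\ )_\gamma$.

Since $P\cap(-P)=0$, the rule $u_X\diamond u_Y=(u_Xu_Y)_0$ is associative. Moreover $u_X\diamond u_Y$ is a non-zero multiple of $u_{X\oplus Y}$. Consequently
$$u_X\diamond u_Y=\omega(X,Y)\,u_Y\diamond u_X$$
defines an alternating bicharacter $\omega:K^\oplus\times K^\oplus\to\bbk^\times$. Such degenerations of Hall algebras of exact categories are studied in \cite{BG,FG}. Define a bilinear bracket by
$$[u_X,u_Y]=u_Xu_Y-\omega(X,Y)u_Yu_X .$$
Its $0$-part vanishes.

\begin{lemma}\label{commute}
Let $\gamma\in P$ and $U\in\mc$. Suppose that no non-split triangle with first or third term $U$ has a defect $\gamma'$ with $\gamma-\gamma'\in P$. Then $\omega(\gamma,U)=1$.
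\end{lemma}

\begin{proof}
Choose $X,Y$ with $z=(u_Xu_Y)_\gamma\ne0$. By hypothesis, in computing the $\gamma$-part of a product of $u_U,u_X,u_Y$, any multiplication having $u_U$ as one of its two factors may be replaced by $\diamond$. Using associativity, we obtain
\begin{align*}
u_U\diamond z=(u_Uu_Xu_Y)_\gamma&=\omega(U,X)(u_Xu_Uu_Y)_\gamma\\
&=\omega(U,X+Y)(u_Xu_Yu_U)_\gamma=\omega(U,X+Y)\,z\diamond u_U.
\end{align*}
But also $u_U\diamond z=\omega(U,X+Y-\gamma)\,z\diamond u_U$, and $z\diamond u_U\neq0$.
\end{proof}

For $V$ good, put $t_V=\omega(\gamma_V,\tau V)$. For the product \eqref{product} this number is $q^{d_V}$.

\begin{lemma}\label{param}
Let $V$ be good.
\begin{enumerate}
\item $\omega(\gamma_V,x)=t_V^{\,x_{\tau V}-x_V}$ for all $x\in K^\oplus$.
\item If $t_V$ is a root of unity, then $t_V=1$.
\item For all $a\in G$,
$$\omega(\partial a,V)=t_{\tau^{-1}V}^{\,m_a(V)/d_V}\;t_V^{-p_a(V)/d_V}.$$
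\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|\gamma_V|=1$, the element $\gamma_V$ is not a sum of two non-zero elements of $P$. Lemmas \ref{good}(2) and \ref{commute} give $\omega(\gamma_V,U)=1$ for all indecomposable $U\ne V,\tau V$. Then $\omega(\gamma_V,\gamma_V)=1$ and Lemma \ref{good}(1) give $\omega(\gamma_V,V)=t_V^{-1}$.

(2) Put $x=u_{\tau V}$, $y=u_V$ and $\lambda=\omega(\tau V,V)$. For $n\geq1$, take $\gamma_V$-parts in
$$x^ny-\lambda^nyx^n=\sum_{i=0}^{n-1}\lambda^ix^{n-1-i}[x,y]x^i .$$
By Lemma \ref{good}(2), $(x^n)_{\gamma_V}=0$ and $(yx^n)_{\gamma_V}=0$, while $(x^ny)_{\gamma_V}=((x^n)_0\,y)_{\gamma_V}\ne0$. So the left side has non-zero $\gamma_V$-part.

The element $z=[x,y]_{\gamma_V}$ is a multiple of $u_{E_V}$, and $\lambda\,\omega(E_V,\tau V)=t_V^{-1}$. So the right side has $\gamma_V$-part
$$(1+t_V^{-1}+\dots+t_V^{-(n-1)})\,x\diamond\dots\diamond x\diamond z.$$
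Hence this geometric sum is non-zero for every $n$, which proves (2).

(3) The exponents are integers, since $F(V)$ is an $\End V$-module for every $F$ and since \eqref{serre} holds. Both sides are homomorphisms in $a$. Consider the set of good objects
$$I=\{V,\ V[1],\ \tau^{-1}V,\ \tau^{-1}V[-1]\}.$$
The group $G$ is generated by the $S_T$ with $T\in I$ and the functors vanishing on $I$. Indeed, if $F(T)\ne0$, the image of a non-zero morphism $h_T\to F$ has quotient $S_T$, and we use induction on $\sum_{T\in I}\dim F(T)$.

For $a=[S_T]$ with $T\in I$, the formula follows from (1) applied to $T$. Suppose that $F$ vanishes on $I$. By Proposition \ref{basic}(2) and \eqref{serre}, $\hom(V,\partial F)=0=\hom(\partial F,V)$. A non-split triangle of defect $\gamma'$ has $\hom(V,\gamma')>0$ if its third term is $V$, and $\hom(\gamma',V)>0$ if its first term is $V$. In either case $\partial F-\gamma'\notin P$. Lemma \ref{commute} gives $\omega(\partial F,V)=1$, as required.
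\end{proof}

Write the vector space $\bbk^\times\otimes_{\mathbb Z}\bbq$ additively, and put $s_V=t_V\otimes d_V^{-1}$. By Lemma \ref{param}(2), $s_V=0$ if and only if $t_V=1$.

\begin{lemma}\label{const}
If $V$ is good and $W$ is a descent of $V$, then $s_V=s_W=s_{\tau V}$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be good. By Lemma \ref{param}(1), the image of $\omega(\gamma_A,\gamma_B)$ in $\bbk^\times\otimes\bbq$ is $\kappa_{S_A}(\gamma_B)\,s_A$. Both $\omega$ and \eqref{skew} are skew-symmetric, so $\kappa_{S_A}(\gamma_B)(s_A-s_B)=0$. That is,
\begin{equation}\label{link}
(\gamma_B)_{\tau A}\ne(\gamma_B)_A\ \Longrightarrow\ s_A=s_B.
\end{equation}
By Lemma \ref{good}(3), $(\gamma_W)_{\tau V}=-(E_W)_{\tau V}<-(E_W)_V\le(\gamma_W)_V$. So $s_V=s_W$.

If $\tau^2V=V$, the same inequality lets us apply \eqref{link} with $A=\tau V$ and $B=W$. If $\tau^2V\ne V$, then $(\gamma_{\tau V})_{\tau V}=1$ and $(\gamma_{\tau V})_V\le0$, and we apply \eqref{link} with $A=V$ and $B=\tau V$. In both cases $s_{\tau V}=s_V$.
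\end{proof}

The last step is a failure of the Jacobi identity. It is suggested by the role of the Cartan part in the Lie algebras of \cite{PX}.

\begin{theorem}\label{obstruction}
Suppose that $\mc$ has a Serre functor and a Hall product over some field. Then $\kappa_a(U)=0$ for all $a\in N$ and all non-degenerate indecomposables $U$.
\end{theorem}

\begin{proof}
Suppose that $a\in N$ and $\kappa_a(U)=p_a(\tau^{-1}U)-p_a(U)\ne0$. Since $p_a$ is a linear form on $K_0(\mc)$, the classes of $U$ and $\tau U$ differ in $K_0(\mc)\otimes\bbq$. In particular $U$ is good. By Lemma \ref{good}(4) it has a descent $W$ with $\tau W\ne U$. The objects $U,\tau U,\tau W$ are pairwise distinct, and $W\ne\tau U$.

Since $\partial a=0$, Lemmas \ref{param}(3) and \ref{const} give $\kappa_a(U)\,s_U=0$. So $s_U=0$. By Lemma \ref{const}, $t_T=1$ for every $T$ in the $\tau$-orbits of $U$ and $W$. Lemma \ref{param}(3) now shows that
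$$\omega(\gamma,A)=1\qquad\text{for all }\gamma\in P\text{ and }A\in\{U,\tau U,\tau W\}.$$
For $A,B,C$ in this set we therefore have
$$[[u_A,u_B],u_C]=[u_A,u_B]u_C-\omega(A+B,C)u_C[u_A,u_B].$$
Expanding and using associativity gives
\begin{equation}\label{jacobi}
\sum\omega(C,A)\,[[u_A,u_B],u_C]=0,
\end{equation}
where $(A,B,C)$ runs over the cyclic permutations of $(U,\tau U,\tau W)$.

Put $\gamma=\gamma_U+\gamma_W$, so that $|\gamma|=2$. The $\gamma$-part of \eqref{jacobi} is a sum of non-zero multiples of the terms
$$[[u_A,u_B]_{\gamma_1},u_C]_{\gamma_2},\qquad\gamma_1+\gamma_2=\gamma.$$
If such a term is non-zero, then $\gamma_1,\gamma_2\neq0$, so $|\gamma_1|=|\gamma_2|=1$. By \eqref{ends}, there are indecomposables $V_1,V_2$ with
$$\gamma_i=\gamma_{V_i},\qquad\{A,B\}=\{V_1,\tau V_1\},\qquad C\in\{V_2,\tau V_2\}.$$
There are three cases.
\begin{itemize}
\item If $C=U$, then $\{\tau U,\tau W\}=\{V_1,\tau V_1\}$. This forces $W=\tau U$ or $\tau W=U$, and both are excluded.
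\item If $C=\tau U$, then $V_1=\tau W$ and $V_2\in\{U,\tau U\}$.
\item If $C=\tau W$, then $V_1\in\{U,\tau U\}$ and $V_2\in\{W,\tau W\}$.
\end{itemize}
So $\gamma=\gamma_{U'}+\gamma_{W'}$ with $U'\in\{U,\tau U\}$ and $W'\in\{W,\tau W\}$.

By Lemma \ref{good}(2), $\gamma$ is neither $\gamma_{\tau U}+\gamma_W$ nor $\gamma_U+\gamma_{\tau W}$. The coefficients of $U$ and $\tau U$ in $\gamma$ are $1-(E_W)_U$ and $1-(E_W)_{\tau U}$, and these differ by Lemma \ref{good}(3). So $\gamma\ne\tau\gamma=\gamma_{\tau U}+\gamma_{\tau W}$. Hence $U'=U$ and $W'=W$, and the only term that can be non-zero is
$$[[u_U,u_{\tau U}]_{\gamma_U},u_{\tau W}]_{\gamma_W}.$$
By Lemma \ref{good}(2), the inner bracket is a non-zero multiple of $u_{E_U}$. The same lemma gives $(u_{E_U}u_{\tau W})_{\gamma_W}=0$, because $W\ne\tau W$, and $(u_{\tau W}u_{E_U})_{\gamma_W}\ne0$, because $W\mid E_U$. So this term is non-zero, which contradicts \eqref{jacobi}.
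\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{exist}. In part (2), if no object is degenerate, apply Theorem \ref{obstruction} and \eqref{bal}. Otherwise $\mc$ has infinitely many indecomposables. By Lemma \ref{degen} they are the pairwise non-isomorphic shifts of one object $V$ with $E_V=0$. Then $\mc$ is left homologically finite, and it is balanced by Remark \ref{old}.
\end{proof}

\section{Hall algebras for orbit categories and finite categories}

\subsection{Orbit categories of hereditary categories}
Let $\mathcal A$ be $\mood kQ$ for a finite acyclic quiver $Q$, or $\operatorname{coh}C$ for a curve as in Corollary \ref{examples}. Put $\md=\md^b(\mathcal A)$. The Euler form $\chi$ is non-degenerate on the finite dimensional space $K_\bbq=K_0(\md)\otimes\bbq$. For a curve, this space has coordinates rank and degree, since $\operatorname{Pic}^0C$ is finite. Serre duality gives $\chi(x,y)=-\chi(y,\tau x)$.

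Let $\Theta$ be $[t]$ with $t\geq1$, or $\tau^{-1}[1]$. The orbit category $\mc=\md/\Theta$ is triangulated and the projection $\pi:\md\to\mc$ is exact \cite{Ke}. The category $\mc$ is Hom-finite and Krull--Schmidt, and it inherits its Serre functor and Auslander--Reiten triangles from $\md$ \cite[Section 1]{BMRRT}.

\begin{Prop}\label{orbit}
The category $\md/\Theta$ is balanced if and only if every vector of $K_\bbq$ fixed by $\Theta$ is fixed by $\tau$. Moreover, for each $x\in K_0(\md)$ fixed by $\Theta$, there is $a\in N$ with $\kappa_a(\pi Y)=\chi(Y,\tau x-x)$ for all $Y\in\md$.
\end{Prop}

\begin{proof}
Lift $x$ to the split Grothendieck group of $\md$. There $\Theta x-x=\partial b$ for some $b=\sum n_j[\delta_j]$. Put $a=\sum n_j[\pi\delta_j]$. Then $\partial a=\pi(\Theta x-x)=0$.

Let $c$ be the first form displayed in Remark \ref{old}, taken on $\md$. Then $p_b(Y)=c(Y,x)-c(\Theta^{-1}Y,x)$, and so
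$$p_a(\pi Y)=\sum_{i\in\mathbb Z}p_b(\Theta^iY)=\sum_{i\in\mathbb Z}\big(c(\Theta^iY,x)-c(\Theta^{i-1}Y,x)\big).$$
The cohomology of $\Theta^iY$ moves to degree $\mp\infty$ as $i\to\pm\infty$. Hence $c(\Theta^iY,x)=0$ for $i\gg0$. For $i\ll0$ it equals $-\chi(\Theta^iY,x)=-\chi(Y,x)$. Thus $p_a(\pi Y)=\chi(Y,x)$, and \eqref{serre} gives the formula for $\kappa_a$. As $\chi$ is non-degenerate, the stated condition is necessary.

Conversely, suppose $\operatorname{Ker}(\Theta-1)\subseteq\operatorname{Ker}(\tau-1)$. Taking orthogonal complements for $\chi$ gives $\operatorname{Im}(\tau-1)\subseteq\operatorname{Im}(\Theta-1)$. So $\tau$ acts trivially on $K_0(\mc)\otimes\bbq$, which is a quotient of $\operatorname{Coker}(\Theta-1)$. Now apply Corollary \ref{suff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}(1)--(3)]
We first decide when $\mc$ is balanced. For $t$ odd, $[t]$ fixes no non-zero vector, so $\mc$ is balanced. For $t$ even, $\mc$ is balanced exactly when $\tau=1$ on $K_\bbq$, that is, when $\chi$ is skew-symmetric. This never holds for a quiver, and it holds for a curve exactly in genus one.

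The vectors fixed by $\tau^{-1}[1]$ are those with $\tau x=-x$. They form the radical of $\chi(x,y)-\chi(y,x)$, whose matrix is the exchange matrix up to sign. So the cluster category is balanced exactly when this matrix has non-zero determinant.

In the balanced cases, Theorem \ref{exist} gives a Hall product. For a curve, $\mc$ is connected and has infinitely many indecomposables, so Theorem \ref{main}(2) gives the converse.

Now consider a quiver, and suppose that $\mc$ is not balanced. The indecomposable projective modules span $K_\bbq$. By Proposition \ref{orbit}, one of them, say $Y$, has $\kappa_a(\pi Y)\ne0$ for some $a\in N$. By Theorem \ref{obstruction}, it suffices to show that $\pi Y$ is not degenerate.

Since $Q$ is connected and has an arrow, $E_Y\neq0$, and each indecomposable summand $W$ of $E_Y$ is exceptional \cite{Ha}. By Lemma \ref{degen}, it suffices to show $\tau\pi W\not\cong\pi W$. For $\Theta=[t]$ with $t$ even, an isomorphism would give $\tau W=W$ in $K_0(\md)$. Then $\chi(W,W)=0$, whereas $\chi(W,W)=1$. In the cluster category, $\tau\pi W\cong\pi W[1]$ and $\Hom(\pi W,\pi W[1])=0$ by \cite[Section 1]{BMRRT}, so again there is no isomorphism.
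\end{proof}

\subsection{Categories with finitely many indecomposables}
Corollary \ref{examples}(4) follows from Theorems \ref{exist} and \ref{obstruction} and the next statement.

\begin{Prop}
Suppose that $\mc$ has a Serre functor and finitely many indecomposables. Then $\mc$ is balanced if and only if $K_0(\mc)$ is finite.
\end{Prop}

\begin{proof}
If $K_0(\mc)$ is finite, apply Corollary \ref{suff}. Suppose that it is infinite. The group $G$ is free on the $S_V$, so it has the same rank as $K^\oplus$. Hence there is a non-zero $a\in N$, and $p_a$ is a non-zero linear form on $K_0(\mc)$.

If $\mc$ were balanced, $p_a$ would be $\tau$-invariant by \eqref{serre}. Then $2p_a(V)=p_a(E_V)$ for every indecomposable $V$. Let $M$ be the sum of all indecomposables, and put $\ell=\hom(M,-)$. This function is positive on non-zero objects and $\tau$-invariant, and $\ell(E_V)<2\ell(V)$. Choose $V$ for which $\mu=|p_a(V)|/\ell(V)$ is largest, so that $\mu>0$. Then
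$$2|p_a(V)|=|p_a(E_V)|\le\mu\,\ell(E_V)<2\mu\,\ell(V)=2|p_a(V)|,$$
a contradiction.
\end{proof}

\begin{remark}\label{wick}
The category $\md^b(k)/[2]$ is not balanced, and both of its indecomposables are degenerate. It nevertheless has a Hall product. Identify $u_{k^a\oplus k[1]^b}$ with $x^ay^b\in\bbq[x,y]$, and use the associative Wick product
$$f*g=\sum_{i,j\ge0}\frac{1}{i!\,j!}\,\frac{\partial^{i+j}f}{\partial x^i\partial y^j}\,\frac{\partial^{i+j}g}{\partial y^i\partial x^j}.$$
The monomial $x^{a+c-r}y^{b+d-r}$ occurs in $x^ay^b*x^cy^d$ exactly when $0\le r\le\min(a,d)+\min(b,c)$. These monomials correspond precisely to the middle terms of triangles.

So some restriction is needed in Theorem \ref{main}(2). Among connected categories with a Serre functor, those left undecided here are the unbalanced ones with finitely many indecomposables, one of which is degenerate.
\end{remark}

\end{document}
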